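\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{main}{Theorem}
\renewcommand{\themain}{\Alph{main}}
\newtheorem{maincor}[main]{Corollary}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{Lemma}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\zb}{{\bar z}}
\newcommand{\ba}{\mathbf a}
\newcommand{\bb}{\mathbf b}
\newcommand{\ff}{\mathbf f}
\newcommand{\fD}{\mathfrak D}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title[B\"acklund transformation and the isothermic condition]{Constrained Willmore B\"acklund transformation and the isothermic condition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We find all the isothermic B\"acklund transforms of isothermic constrained Willmore surfaces in $3$-space. Quintino gave an orthogonality condition under which constant mean curvature is preserved. We prove that this condition is necessary even for the transform to be isothermic, except for Euclidean minimal surfaces with the zero multiplier. This confirms her conjecture that the isothermic condition is not preserved in general. Among surfaces without constant mean curvature, exactly one family has isothermic transforms, and there the transformation reduces to a B\"acklund transformation of the fifth Painlev\'e equation. In higher codimension, we prove that a generic transform is not isothermic.
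\end{abstract}

\maketitle

\section*{Introduction}

A constrained Willmore surface $\Lambda$, with multiplier $q$, carries a family $d^\lambda$ of flat metric connections \cite{BPP,BC}. By dressing this family, Quintino \cite{Q} defined a B\"acklund transformation $\Lambda\mapsto\Lambda^*$; see also Burstall--Quintino \cite{BQ}. Its parameters are a non-zero $\alpha\in\C\setminus S^1$ and a $d^\alpha$-parallel null line bundle $L$. Surfaces of constant mean curvature (CMC) in $3$-dimensional space-forms are the constrained Willmore surfaces in $S^3$ with a conserved quantity $P(\lambda)$, and \cite[Theorem 7.7]{Q} shows that $\Lambda^*$ is again CMC if $P(\alpha)\perp L$. Quintino--Santos \cite{QS} extended this sufficient condition to conserved quantities of higher degree. For CMC surfaces in $\R^3$, Leschke \cite{L} related the transformation to the dressing of the Gauss map and to Darboux transformations.

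CMC surfaces are also isothermic. They are not the only isothermic constrained Willmore surfaces, as a cylinder due to Burstall shows \cite{BoPP}. Quintino conjectured that B\"acklund transformation need not preserve the isothermic condition (\cite[\S8.1.5]{Q}, and again in \cite{Q2}). She also conjectured that it turns non-minimal CMC surfaces into surfaces that are neither isothermic nor Willmore \cite[\S5.1]{Q}. We prove both statements by determining exactly when the condition is preserved in $S^3$.

Besides the CMC case, the answer involves the system
\begin{equation}\label{eq:P}
sk'=wk+\kappa^2sg,\qquad sg'=-wg-sk,\qquad w:=kg-\theta,\tag{P}
\end{equation}
for real functions $k,g$ of $s>0$, where $\theta\in\R$ and $\kappa^2\in\R\setminus\{0\}$. We describe a parallel section $l$ by its components $\psi=(l,\sigma)$ and $\nu=(l,N)$ along the normalized lift and the unit normal (see Section \ref{s1}). Totally umbilic surfaces count as isothermic and CMC.

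\begin{main}\label{A}
Let $\Lambda$ be an isothermic constrained Willmore surface in $S^3$, not totally umbilic, and let $q$ be any multiplier to $\Lambda$. The B\"acklund transform $\Lambda^*$ of parameters $\alpha,L$ immerses on a dense open set. It is isothermic if and only if one of the following holds.
\begin{enumerate}
\item[(i)] $\Lambda$ is CMC in some space-form and $P(\alpha)\perp L$, for $P$ the $q$-conserved quantity \eqref{eq:cq}.
\item[(ii)] $q=0$ and $\Lambda$ is M\"obius equivalent to a minimal surface in $\R^3$.
\item[(iii)] There are a conformal curvature line coordinate $z$ and a solution $(k,g)$ of \eqref{eq:P} such that, with $s=|z|^2$, the Hopf differential is $k(s)$,
\begin{equation}\label{eq:ex1}
q=q_0-2\kappa^2z^2,\qquad \alpha^{-1}q_0+\alpha\bar q_0=2\kappa(2\theta-1)\tag{E1}
\end{equation}
for some $q_0\in\C$, and $L$ is spanned by the section with
\begin{equation}\label{eq:ex2}
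\psi=\exp\Big(\frac\kappa2(\alpha^{-1}z^2+\alpha\zb^2)+\int\frac{w}{s}\,ds\Big),\qquad \nu=2\kappa g\psi.\tag{E2}
\end{equation}
\end{enumerate}
In cases \emph{(i)} and \emph{(ii)}, $\Lambda^*$ is CMC. Case \emph{(iii)} occurs for every $\alpha$. In that case neither surface is CMC and, up to sign, $\Lambda^*$ has Hopf differential
\begin{equation}\label{eq:ex3}
k-\frac{(2\theta-1)g}{s+g^2}.\tag{E3}
\end{equation}
\end{main}

\begin{maincor}\label{B}
Outside case \emph{(ii)}, for every $\alpha$, the transform is non-isothermic for an open dense set of lines $L$. If $\Lambda$ is CMC, $q\neq0$ and $P(\alpha)\not\perp L$, then $\Lambda^*$ is neither isothermic nor Willmore.
\end{maincor}

The other results of the paper are the following.
\begin{itemize}
\item Theorem \ref{cmc} gives the criterion for any finite sequence of B\"acklund transformations of a CMC surface.
\item Proposition \ref{formulae} gives the Hopf differential of a B\"acklund transform in closed form.
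\item Theorem \ref{codim} shows that, in $S^n$ with $n\geq4$, a generic transform of an isothermic surface is not isothermic. We do not classify the exceptional parameters in that case.
\end{itemize}

The sufficiency of (i) is Quintino's theorem. That of (ii) is close to work of Leschke--Moriya \cite{LM} on dressing minimal surfaces, and rests on the idea of Bryant's characterization of these surfaces by a vanishing quartic differential \cite{Br}. The proof of Proposition \ref{classes} follows the classical treatment of Bonnet surfaces, for which see \cite{BE}. As in \cite{Q}, all statements are local, and we pass to non-empty open subsets without comment.

\section{Parallel sections and B\"acklund transformation}\label{s1}

In this section we write the flat connections as a scalar system, and recall what we need about the B\"acklund transformation. Until Section \ref{s6}, all surfaces lie in $S^3$.

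\subsection{The scalar system}
Let $S\subset\underline\R^{4,1}$ be the central sphere congruence of $\Lambda$, let $\rho$ be reflection across $S$, and let $N$ be a unit section of $S^\perp$. Given a holomorphic coordinate $z$, let $\sigma$ be a lift with $(\sigma_z,\sigma_\zb)=\frac12$. Then $\Lambda^{1,0}=\langle\sigma,\sigma_z\rangle$, $\Lambda^{0,1}=\langle\sigma,\sigma_\zb\rangle$ and
\[
\sigma_{zz}=-\tfrac c2\sigma+kN,\qquad N_z=2k_\zb\sigma-2k\sigma_\zb,
\]
for $k$ the Hopf differential and $c$ the Schwarzian derivative. Identify the multiplier with a holomorphic quadratic differential $q\,dz^2$, and set $e:=\frac12(c-q)$. The structure equations of a constrained Willmore surface are
\begin{equation}\label{eq:str}
e_\zb=3k\bar k_z+\bar kk_z,\qquad k_{\zb\zb}+\bar ek=\tfrac12q\bar k,
\end{equation}
and every solution defines such a surface (\cite{BPP}, \cite[\S5.4]{Q}). Here $\bar k_z$ means $\partial_z\bar k$. By \eqref{eq:str},
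\begin{equation}\label{eq:F}
F:=kk_{z\zb}-k_zk_\zb+k^2|k|^2\qquad\text{satisfies}\qquad F_\zb=\tfrac12k^2(q\bar k/k)_z .
\end{equation}

Write $d=\mathcal D+\mathcal N$, where $\mathcal D$ preserves $S$ and $S^\perp$ and $\mathcal N$ interchanges them. The flat connections are
\[
d^\lambda=\mathcal D+\lambda^{-1}\mathcal N^{1,0}+\lambda\mathcal N^{0,1}+(\lambda^{-2}-1)q^{1,0}+(\lambda^2-1)q^{0,1},
\]
where $q^{1,0}_{\partial_z}\sigma_z=-\frac12q\sigma$. A $d^\lambda$-parallel section $l$ has components $\psi,\psi_z,\psi_\zb,\psi_{z\zb},\nu$ along $\sigma,\sigma_z,\sigma_\zb,\sigma_{z\zb},N$. Thus parallel sections correspond to solutions of
\begin{equation}\label{eq:lin}
\begin{aligned}
\psi_{zz}+(e+\tfrac12\lambda^{-2}q)\psi&=\lambda^{-1}k\nu,&\qquad \nu_z&=2\lambda^{-1}(\psi k_\zb-\psi_\zb k),\\
\psi_{\zb\zb}+(\bar e+\tfrac12\lambda^{2}\bar q)\psi&=\lambda\bar k\nu,&\nu_\zb&=2\lambda(\psi\bar k_z-\psi_z\bar k),
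\end{aligned}
\end{equation}
and
\begin{equation}\label{eq:norm}
(l,l)=\nu^2+4(\psi_z\psi_\zb-\psi\psi_{z\zb})-4|k|^2\psi^2.
\end{equation}

The surface is isothermic if $k$ is real in some coordinate, called a curvature line coordinate. Equivalently, $k/\bar k=Q/\bar Q$ with $Q$ holomorphic. In that case $z^*$, with $(dz^*)^2=Q\,dz^2$, is a curvature line coordinate, in which the multiplier is $q/Q$.

The spectral deformation of parameter $\mu\in S^1$ replaces $(k,q,e,\lambda)$ by $(k/\mu,q/\mu^2,e,\lambda/\mu)$. It preserves the isothermic condition and permutes with B\"acklund transformation \cite[\S6.7]{Q}.

\subsection{B\"acklund transformation}
We recall the following from \cite[\S\S6.5--6.6]{Q} and \cite{BQ}. Let $L=\langle l\rangle$, with $l$ null and $d^\alpha$-parallel. Set
\[
\xi=(l,\bar l),\qquad \xi'=(l,\rho\bar l),\qquad \varrho=\frac{|\alpha|^2-1}{|\alpha|^2+1}.
\]
The transform is defined where
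\begin{equation}\label{eq:adm}
(l,\rho l)\neq0,\qquad |(l,\rho l)|^2+(\varrho^2-1)\xi'^2+(\varrho^{-2}-1)\xi^2\neq0 .
\end{equation}
It is given by an orthogonal gauge $r(\lambda)$, rational in $\lambda$, whose only poles are simple poles at $\pm\alpha,\pm\bar\alpha^{-1}$. This gauge takes $d^\lambda$ to the family $d^{*\lambda}$ of $\Lambda^*$, and
\begin{equation}\label{eq:r}
\begin{gathered}
r(-\lambda)\rho=\rho^*r(\lambda),\qquad r(\bar\lambda^{-1})=\overline{r(\lambda)},\\
(\Lambda^*)^{0,1}=r(0)\Lambda^{0,1},\qquad (\Lambda^*)^{1,0}=r(\infty)\Lambda^{1,0}.
\end{gathered}
\end{equation}
The residue at $\alpha$ has rank one, kernel $L^\perp$ and null image. The two surfaces have the same conformal structure and the same differential $q\,dz^2$.

After a spectral deformation, $\alpha^2$ is real. Whenever this is the case, set
\[
\delta:=\alpha^2+\alpha^{-2},\qquad D(\lambda):=\lambda^{-2}-\delta+\lambda^2,\qquad R:=Dr .
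\]
Then $R$ is a Laurent polynomial with exponents in $[-2,2]$, and $R(\alpha)=(\,\cdot\,,l)\,l^*$ with $l^*$ non-zero, null and $d^{*\alpha}$-parallel. For $\sigma^*$ a lift of $\Lambda^*$, the function $(R\sigma,\sigma^*)$ is even in $\lambda$. Its extreme coefficients vanish by \eqref{eq:r}. Hence
\[
C:=(R\sigma,\sigma^*)\quad\text{is real and independent of }\lambda .
\]

\begin{Lemma}\label{imm}
Condition \eqref{eq:adm} holds wherever $\nu\neq0$, and $\Lambda^*$ immerses on a dense open subset of that set.
\end{Lemma}

\begin{proof}
We have $(l,\rho l)=-2\nu^2$ and $\xi-\xi'=2|\nu|^2$. So the second expression in \eqref{eq:adm} is $\varrho^{-2}(\xi-\varrho^2\xi')^2$. As $l$ is null, its real and imaginary parts are orthogonal and of equal norm. They cannot both be time-like, so $\xi\geq0$. Hence $\xi-\varrho^2\xi'=(1-\varrho^2)\xi+2\varrho^2|\nu|^2>0$.

The map $\Lambda^*$ is weakly conformal. If it fails to immerse on an open set, it has a constant lift $\sigma^*$ there, which is $d^{*\lambda}$-parallel for all $\lambda$. Then $R^t\sigma^*$ is null and $d^\lambda$-parallel, with $\psi$-component $C$. By \eqref{eq:norm}, the square of its $\nu$-component is independent of $\lambda$. This component is odd in $\lambda$, so it vanishes. Thus $R^t\sigma^*$ is a non-zero section of $S$ independent of $\lambda$. At $\lambda=\alpha$ it lies in $L$, which contradicts $\nu\neq0$.
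\end{proof}

\section{Isothermic constrained Willmore surfaces and conserved quantities}

We now sort the isothermic constrained Willmore surfaces into classes. We then show that only the CMC ones have parallel sections depending polynomially on the spectral parameter.

Let $k$ be real and nowhere zero. By \eqref{eq:str} and \eqref{eq:F},
\begin{equation}\label{eq:iso}
e=\tfrac12\bar q-k_{zz}/k,\qquad e_\zb=2(k^2)_z,\qquad F_\zb=\tfrac12k^2q',
\end{equation}
and $F$ is real. The surface is CMC in some space-form if and only if $q$ is constant \cite[\S8.2]{Q}. In that case $F$ is constant, and
\begin{equation}\label{eq:cq}
P(\lambda):\qquad \psi=k,\qquad \nu=\tfrac12(\lambda^{-1}q+\lambda\bar q)
\end{equation}
solves \eqref{eq:lin}, with $(P,P)=\nu^2-4F$. This is the conserved quantity, and $P(1)$ defines the space-form. Case (ii) of Theorem \ref{A} is the case $q=0=F$. For a totally umbilic surface we take $P$ to be $(\psi,\nu)=(0,1)$.

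\begin{prop}\label{classes}
If $q$ is not constant then, after a translation of $z$, the surface is in one of the following classes.
\begin{enumerate}
\item[I.] $q=bz$ with $b\in\C\setminus\{0\}$, and $k=k(x)$ for $z=b(x+iy)$.
\item[II.] $q=bz^2+q_0$ with $b\in\R\setminus\{0\}$ and $q_0\neq0$, and $k=k(x)$ for $z=e^{x+iy}$.
\item[III.] As in class \emph{II}, but with $q_0=0$.
\end{enumerate}
In each class, $k$ is analytic.
\end{prop}

\begin{proof}
Where $q'\neq0$, let $\zeta=\int dz/q'$. By \eqref{eq:iso}, $F_\zeta=\frac12k^2|q'|^2$ is real and positive. So $F$ is a function of $\Re\zeta$, with derivative $\dot F=k^2|q'|^2>0$. Substituting in $F=k^2(\log k)_{z\zb}+k^4$ gives
\[
|q'|^4F=\tfrac18\dot F\,(\log\dot F)^{\cdot\cdot}+\dot F^2 .
\]
Hence $|q'|$, and so $k$, depends only on $\Re\zeta$. Therefore $q''=(\log q')_\zeta$ is a real constant. The displayed equation is then an analytic ordinary differential equation for $F$.
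\end{proof}

For these surfaces we let $x$ range over a small complex disc $\Delta$ on which $k\neq0$, and $y$ over all of $\C$. Barred quantities are continued as independent holomorphic functions; for example, $\zb=e^{x-iy}$ in classes II and III. By \eqref{eq:iso}, the coefficients of \eqref{eq:lin} are holomorphic on $\Delta\times\C$. Hence \emph{every solution of \eqref{eq:lin} extends holomorphically to $\Delta\times\C$.}

In class III, the functions $k$ and $z^2e$ depend only on $|z|$. So the operator
\begin{equation}\label{eq:fD}
\fD:=\tfrac12(z\partial_z-\zb\partial_\zb)+\lambda\partial_\lambda,
\end{equation}
acting on $\psi$ and $\nu$, takes holomorphic families of solutions of \eqref{eq:lin} to families of solutions.

\begin{prop}\label{nocq}
Surfaces of classes \emph{I}, \emph{II} and \emph{III} have no non-zero $d^\lambda$-parallel section that is a Laurent polynomial in $\lambda$.
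\end{prop}

The proof rests on the following lemma, in which $k$ need not be real.

\begin{Lemma}\label{lead}
Let $k\neq0$, and let $(\psi,\nu)$ be a non-zero Laurent polynomial solution of \eqref{eq:lin}.
\begin{enumerate}
\item If $q\neq0$, the lowest term of $\nu$ is $\lambda^j\nu_j$ with $\nu_j$ a non-zero constant, and that of $\psi$ is $\lambda^{j+1}\,2k\nu_j/q$.
\item If $q=0$, the lowest term of $\psi$ is $\lambda^j\varphi k$ with $\varphi$ holomorphic, and $\nu$ has order greater than $j$. If $k$ is real, then $\varphi'F=0$.
\end{enumerate}
\end{Lemma}

\begin{proof}
In (1), the equation for $\psi_{zz}$ gives the relation between the lowest terms. The equation for $\nu_\zb$ gives $(\nu_j)_\zb=0$. The equation for $\nu_z$ then gives $(\nu_j)_z=-2k^2(2\nu_j/q)_\zb=0$.

In (2), the equation for $\psi_{zz}$ gives the order of $\nu$, and that for $\nu_z$ gives $(\psi_j/k)_\zb=0$. For $k$ real we get $\nu_{j+1}=\varphi''+2\varphi'k_z/k$. The equation for $\nu_\zb$ then reads $\varphi'(\log k)_{z\zb}=-\varphi'k^2$.
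\end{proof}

\begin{proof}[Proof of Proposition \ref{nocq}]
Suppose there is such a section. In classes I and II, the identity $q\psi_{j+1}=2k\nu_j$ extends to $\Delta\times\C$. There $q$ has zeros and $k$ has none, a contradiction.

In class III, the solutions with exponents in a given finite range form a finite-dimensional space preserved by $\fD$. Take an eigenvector. The lowest coefficient of $\nu$ is constant, so its exponent $j$ is the eigenvalue. By the conjugate argument at $\lambda=\infty$, so is the highest exponent of $\nu$. Then $\psi$ has lowest exponent $j+1$ and highest exponent $j-1$, which is absurd.
\end{proof}

\section{The special case of CMC surfaces}

For CMC surfaces, the conserved quantity decides the matter for any number of B\"acklund transformations.

\begin{thm}\label{cmc}
Let $\Lambda^*$ be obtained from $\Lambda$ by finitely many B\"acklund transformations, and let $r$ be the product of their gauges.
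\begin{enumerate}
\item If both surfaces are isothermic and one of them is CMC, then so is the other.
\item Let $\Lambda$ be CMC, not totally umbilic, with $(q,F)\neq(0,0)$. Then $\Lambda^*$ is isothermic if and only if $r(\lambda)P(\lambda)$ has no pole in $\C\setminus\{0\}$. For a single transformation, this means $P(\alpha)\perp L$.
\item If $\Lambda$ is minimal in $\R^3$ and $q=0$, then $\Lambda^*$ is minimal in $\R^3$ or totally umbilic, up to a M\"obius transformation.
\end{enumerate}
\end{thm}

\begin{proof}
(1) Apply $r^{\pm1}$ to the conserved quantity of the CMC surface and clear denominators. Proposition \ref{nocq} then excludes classes I--III for the other surface.

(2) If $rP$ has no such pole then, by \eqref{eq:r}, it is a conserved quantity of $\Lambda^*$. So $\Lambda^*$ is CMC \cite[\S8.2.1]{Q}.

Conversely, let $\Lambda^*$ be isothermic. By (1) it has a conserved quantity $P^*$. By Lemma \ref{lead}, the lowest term of any Laurent polynomial parallel section for $\Lambda$ is that of a constant multiple of some $\lambda^jP$. Subtracting repeatedly, we see that the section is a multiple of $P$ by a function of $\lambda$. Hence $r^{-1}P^*=\phi(\lambda)P$ with $\phi$ rational, and
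\[
(P^*,P^*)=\phi^2(P,P)\not\equiv0 .
\]
Suppose $rP=\phi^{-1}P^*$ has a pole at $\lambda_0\in\C\setminus\{0\}$. Then $|\lambda_0|\neq1$, and by \eqref{eq:r} it has poles at the four distinct points $\pm\lambda_0,\pm\bar\lambda_0^{-1}$. So $\phi$ vanishes at these points, and $(P^*,P^*)$ has at least eight zeros in $\C\setminus\{0\}$, counted with multiplicity. But its exponents lie in $[-2,2]$, so it has at most four.

The last assertion follows from the form of the residue of $r$ at $\alpha$.

(3) Here $rP$ is null. Suppose $k^*\neq0$, clear denominators, and apply Lemma \ref{lead}(2). The lowest term of \eqref{eq:norm} gives $(\log k^*)_{z\zb}=-|k^*|^2$. So $\arg k^*$ is harmonic and $F^*=0$, as required.
\end{proof}

\section{The Hopf differential under B\"acklund transformation}\label{s4}

Without a conserved quantity, we need explicit relations between the invariants of $\Lambda$ and $\Lambda^*$. We read them off from the Laurent polynomial $R$. The surfaces in this section need not be isothermic.

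Let $\alpha^2$ be real. Use the same coordinate $z$ for both surfaces, with normalized lifts $\sigma,\sigma^*$. Neither $\psi$ nor $\psi^*=(l^*,\sigma^*)$ vanishes on an open set, since $l$ and $l^*$ are null. So we may assume that $C=\psi\psi^*$ and $\nu$ are nowhere zero. By \eqref{eq:r}, there are functions $A,B,f$ with
\begin{gather*}
\ba:=\frac{(R\sigma_z,\sigma^*)}C=B+\lambda^{-2}A,\qquad
\bb:=\frac{(R\sigma_\zb,\sigma^*)}C=\bar B+\lambda^{2}\bar A,\\
\ff:=\frac{(RN,\sigma^*)}C=\lambda^{-1}f+\lambda\bar f .
\end{gather*}
At $\lambda=\alpha$,
\begin{equation}\label{eq:interp}
\ba=\psi_z/\psi,\qquad \bb=\psi_\zb/\psi,\qquad \ff=\nu/\psi .
\end{equation}
The same holds at the other zeros of $D$, with $\rho l,\bar l,\rho\bar l$ in place of $l$. These values determine $A,B,f$, and $f\neq0$.

Exchanging the two surfaces, and $R$ with $R^t$, defines $A^*,B^*,f^*$. As $(R\sigma_z,\sigma^*)+(R\sigma,\sigma^*_z)=C_z$ is independent of $\lambda$, we have $A^*=-A$. Set
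\begin{gather*}
H:=|A|^2+\tfrac14|f|^2,\qquad G:=B-B^*+\delta A,\qquad \Omega:=2(e^*-e)-4G_z,\\
X:=k_z-Bk-Ak^*,\qquad X^*:=k^*_z-B^*k^*+Ak .
\end{gather*}

\begin{prop}\label{formulae}
Where $A\neq0$, and for a suitable sign of $N^*$, we have $f^*=\bar f$, $2CH=\pm1$ and
\begin{gather}
2AG=kf+k^*\bar f-q,\qquad G_\zb=|k^*|^2-|k|^2,\label{eq:G}\\
k_\zb=\bar Bk+\bar Ak^*+\tfrac12Gf,\label{eq:kzb}\\
4Hk^*=4A(k_\zb-\bar Bk)+f(q-kf),\label{eq:kstar}\\
A\Omega=q'-fX-\bar fX^*,\label{eq:Om}\\
\begin{aligned}
k_{z\zb}&-\bar Bk_z-Bk_\zb+(|B|^2+|k|^2)k\\
&=\delta Hk^*-|A|^2k+\tfrac14(f^2+\bar f^2)k^*+\bar AX^*-\tfrac12AG\bar f-\tfrac14f\Omega,
\end{aligned}\label{eq:K}\\
4(F^*-F)=q\Omega+2q'G.\label{eq:FF}
\end{gather}
These identities remain true under the exchange
\begin{equation}\label{eq:swap}
(k,e,B,X,f)\leftrightarrow(k^*,e^*,B^*,X^*,\bar f),\qquad (A,G,\Omega)\mapsto-(A,G,\Omega).
\end{equation}
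\end{prop}

Before proving the proposition, we derive a first order system that holds whether or not $A$ vanishes. By \eqref{eq:lin}, \eqref{eq:norm} and \eqref{eq:interp}, the left-hand sides below vanish at the zeros of $D$. Comparing extreme coefficients gives
\begin{align*}
\ba_z+\ba^2+e+\tfrac12\lambda^{-2}q-\lambda^{-1}k\ff&=A^2\lambda^{-2}D,\\
4\ba_\zb-\ff^2+4|k|^2&=-\bar f^2D,\\
\ff_z+\ba\ff-2\lambda^{-1}(k_\zb-k\bb)&=Af\lambda^{-1}D.
\end{align*}
The remaining coefficients give
\begin{subequations}
\begin{align}
A_z+2AB+\delta A^2+\tfrac12q&=kf,\label{a}\\
B_z+B^2-A^2+e&=k\bar f,\label{b}\\
4A_\zb&=f^2-\bar f^2,\label{c}\\
B_\zb+|k|^2&=\tfrac12|f|^2+\tfrac14\delta\bar f^2,\label{d}\\
f_z+Bf+A\bar f+\delta Af&=2(k_\zb-\bar Bk),\label{e}\\
\bar f_z+B\bar f&=Af-2\bar Ak.\label{f}
\end{align}
\end{subequations}

\begin{proof}[Proof of Proposition \ref{formulae}]
Choose $N^*=r(0)N$ for the moment, and let $\tilde N=N-\ff\sigma$. Then $R\tilde N$ is orthogonal to $\sigma^*$ and vanishes at the zeros of $D$. Comparing extreme coefficients again, the components of $r\tilde N$ along $N^*,\sigma^*_z,\sigma^*_\zb$ are
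\[
1-Cff^*=1-C\bar f\bar f^*,\qquad CAf\lambda^{-1},\qquad C\bar A\bar f\lambda .
\]
So $ff^*$ is real. As $r\tilde N$ has norm $1$, we have $(1-Cff^*)^2+4C^2|Af|^2=1$. By symmetry, the same holds with $|Af^*|$ in place of $|Af|$. Hence $f^*=\pm\bar f$ and $2CH=\pm1$. Change the sign of $N^*$, if needed, so that $f^*=\bar f$.

Equations \eqref{a}--\eqref{f} now also hold after the exchange \eqref{eq:swap}, which we indicate by a star. In particular, \eqref{f}$^*$ is
\begin{equation}\label{fs}
f_z+B^*f=-A\bar f+2\bar Ak^* .
\end{equation}
The sum of \eqref{a} and \eqref{a}$^*$ is the first identity in \eqref{eq:G}. The second follows from \eqref{c}, \eqref{d} and \eqref{d}$^*$. Subtracting \eqref{fs} from \eqref{e} gives \eqref{eq:kzb}, and eliminating $G$ gives \eqref{eq:kstar}.

The differences \eqref{a}$-$\eqref{a}$^*$ and \eqref{b}$-$\eqref{b}$^*$ give
\begin{align*}
A_z&=-A(B+B^*)+\tfrac12(kf-k^*\bar f),\\
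G_z&=G(B+B^*)-\tfrac12\Omega+k^*f-k\bar f-\tfrac\delta2(kf-k^*\bar f).
\end{align*}
Differentiate the first identity in \eqref{eq:G} with respect to $z$, using these two equations, \eqref{f} and \eqref{fs}. The result is \eqref{eq:Om}. Differentiate \eqref{eq:kzb} in the same way, using also the conjugates of \eqref{c} and \eqref{d}. The result is \eqref{eq:K}.

Finally, $F$ is $k$ times the left-hand side of \eqref{eq:K}, minus
\[
(k_z-Bk)(k_\zb-\bar Bk)=(X+Ak^*)(\bar Ak^*+\tfrac12Gf).
\]
So $F+\frac14kf\Omega+\frac12GfX$ equals
\[
\delta Hkk^*-|A|^2(k^2+k^{*2})+\tfrac14(f^2+\bar f^2)kk^*+\bar A(kX^*-k^*X)-\tfrac12AG(k\bar f+k^*f),
\]
which is invariant under \eqref{eq:swap}. Therefore
\[
4(F^*-F)=(kf+k^*\bar f)\Omega+2G(fX+\bar fX^*).
\]
By \eqref{eq:G} and \eqref{eq:Om}, this is \eqref{eq:FF}.
\end{proof}

\section{Surfaces without constant mean curvature}

We first construct the transforms of case (iii). We then show that an isothermic transform of a non-CMC surface has the same curvature lines as the surface, and deduce that it is one of those constructed.

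The data \eqref{eq:ex1}--\eqref{eq:ex3} keep their form under spectral deformation, with $(z,q_0,\alpha)$ replaced by $(\mu^{-1/2}z,q_0/\mu,\alpha/\mu)$.

\subsection{Examples}

\begin{prop}\label{examples}
Let $(k,g)$ solve \eqref{eq:P}, with $kg\neq0$, and let $\alpha\in\C\setminus S^1$ be non-zero. Then \eqref{eq:ex1} determines $q_0$, and $k,q$ define an isothermic constrained Willmore surface. Moreover, \eqref{eq:ex2} defines B\"acklund transformation parameters, and the transform has the real Hopf differential \eqref{eq:ex3}.
\end{prop}

\begin{proof}
The real linear map $q_0\mapsto\alpha^{-1}q_0+\alpha\bar q_0$ is invertible, since $|\alpha|\neq1$. From \eqref{eq:P},
\[
w'=\kappa^2g^2-k^2,\qquad s^2k''=(w^2-w+sw'-\kappa^2s^2)k,\qquad sw''+2ww'=-4skk'.
\]
Define $e$ by \eqref{eq:iso}, so that $e=\frac12\bar q_0-(w^2-w+sw')/z^2$. The last identity says that $e_\zb=2(k^2)_z$. So \eqref{eq:str} holds.

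For the functions in \eqref{eq:ex2},
\begin{equation}\label{eq:logd}
\psi_z/\psi=w/z+\kappa z/\alpha,\qquad \psi_\zb/\psi=w/\zb+\alpha\kappa\zb,\qquad \nu/\psi=2\kappa g .
\end{equation}
The two second order equations in \eqref{eq:lin} reduce to \eqref{eq:ex1}. The other two reduce to \eqref{eq:P}. The vanishing of \eqref{eq:norm} is the formula for $w'$. As $\nu\neq0$, Lemma \ref{imm} applies.

After a spectral deformation, $\alpha/\kappa$ is real. Then $a:=\kappa/(\alpha+\alpha^{-1})$ is real, and \eqref{eq:ex1} gives $q_0=2a(2\theta-1)$. By \eqref{eq:interp} and \eqref{eq:logd},
\[
A=az,\qquad B=A+w/z,\qquad f=2ag .
\]
So $H=a^2(s+g^2)$ and $k_\zb-\bar Bk=\kappa^2zg-\bar Ak$. Now \eqref{eq:kstar} gives $k^*=-k+(2\theta-1)g/(s+g^2)$.
\end{proof}

\begin{rem}
Eliminating $k$ from \eqref{eq:P} shows that $g^2/(s+g^2)$, as a function of $s^2$, solves the fifth Painlev\'e equation with parameters $\big(\frac18(2\theta-1)^2,0,-\frac12\kappa^2,0\big)$. The function \eqref{eq:ex3}, together with the same $g$, solves \eqref{eq:P} with $1-\theta$ in place of $\theta$. Such symmetries of the Painlev\'e equations are classical \cite{GLS}. We shall not use this remark.
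\end{rem}

\subsection{Comparison of curvature line coordinates}
For the rest of this section, $\Lambda$ is in one of the classes I--III, with $k$ real and $\alpha^2$ real, and $\Lambda^*$ is isothermic. By Theorem \ref{cmc}(1), $\Lambda^*$ is also in one of these classes.

If $A$ vanished on an open set, \eqref{a} and \eqref{c} would make $q^2=4k^2f^2$ real, and so $q$ constant. Hence Proposition \ref{formulae} applies. By \eqref{eq:interp}, the functions $A,B,f$ and their conjugates extend meromorphically to $\Delta\times\C$. By \eqref{eq:kstar}, \eqref{eq:G} and \eqref{b}$^*$, so do $k^*,G,e^*,\Omega$ and their conjugates.

Let $z^*$ be a curvature line coordinate of $\Lambda^*$, and let $Q=(dz^*/dz)^2$.

\begin{Lemma}\label{Qconst}
$Q$ is constant.
\end{Lemma}

\begin{proof}
Let $\zeta=x+iy$. The function $k^*/\bar k^*=Q/\bar Q$ is meromorphic on $\Delta\times\C$. So it is locally the product of a function of $\zeta$ and a function of $\bar\zeta$, each unique up to a constant. Hence $Q$ continues meromorphically to the whole $\zeta$-plane.

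Let $u=q/Q$, the multiplier in the coordinate $z^*$. By Proposition \ref{classes}, $(du/dz^*)^2=c_1u+c_0$ for constants $c_1,c_0$, and $c_1=0$ exactly when $\Lambda^*$ is in class I. Thus
\begin{equation}\label{eq:u}
uu_z^2=q\,(c_1u+c_0).
\end{equation}
It follows that $u$ has no poles, and that $|du|\leq\mathrm{const}\,|q|^{1/2}|dz|$ where $|u|\geq1$.

\emph{Class I.} Here $u$ is an entire function of $z$, and $u=O(|z|^{3/2})$. So $u$ is affine. Then \eqref{eq:u} forces $c_1=0$ and $u/q$ constant. In particular $\Lambda^*$ is in class I. By the symmetry \eqref{eq:swap}, either both surfaces are in class I or neither is.

\emph{Classes II and III.} Now $c_1\neq0$. In the metric $|q||dz|^2$, the diameter of the half-plane $\Re\zeta<-T$ tends to $0$ as $T\to\infty$, since one can do all the winding close to $z=0$. Hence $u=O(1+|z|^2)$ uniformly and, by \eqref{eq:u}, $u$ has a limit $u_0$ as $\Re\zeta\to-\infty$. For small $|z|$,
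\[
\Big(\int_{u_0}^u\Big(\frac{u}{c_1u+c_0}\Big)^{1/2}du\Big)^2=\Big(\int_0^zq^{1/2}\,dz\Big)^2 .
\]
The left-hand side is holomorphic in $u$ and vanishes to order $1$, $2$ or $3$ at $u_0$. The right-hand side is holomorphic in $z$ and vanishes to order $2$ or $4$. So $u$ is holomorphic in $z^{1/3}$ near $0$. By its growth, $u$ is a polynomial in $z^{1/3}$.

At infinity, \eqref{eq:u} gives $u\sim\gamma z^2$ with $\gamma\neq0$, and then $u_z=2\gamma z+O(z^{-1})$. All the exponents in $u_z$ exceed $-1$, so $u=\gamma(z^2+t_0)$. Substitute this in \eqref{eq:u}. If $q_0\neq0$, then $q$ divides $u$, and $Q$ is constant. If $q_0=0$, then $c_0=0$, so $\Lambda^*$ is in class III and $z^{*2}$ is a constant multiple of $z^2+t_0$. It remains to exclude $t_0\neq0$ in this case.

\emph{Class III with $t_0\neq0$.} Use $t=z^2$ as coordinate for both surfaces. The multiplier is then a non-zero constant, still denoted by $q$. The operators \eqref{eq:fD} of the two surfaces are
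\[
\fD=t\partial_t-\bar t\partial_{\bar t}+\lambda\partial_\lambda,\qquad \fD^*=\fD+t_0\partial_t-\bar t_0\partial_{\bar t}.
\]
Describe parallel sections by $v=(\psi,\psi_t,\psi_{\bar t},\psi_{t\bar t},\nu)$. Then \eqref{eq:lin} reads $v_t=\mathsf Av$ and $v_{\bar t}=\mathsf Bv$, and $r$ is a matrix. On $v$, the two operators act as $\fD+\mathsf E$ and $\fD^*+\mathsf E$, for $\mathsf E=\mathrm{diag}(0,1,-1,0,0)$.

On families of parallel sections, $r^{-1}(\fD^*+\mathsf E)\,r-(\fD+\mathsf E)$ is therefore multiplication by
\[
Z=t_0\mathsf A-\bar t_0\mathsf B+r^{-1}(\fD^*r)+r^{-1}\mathsf Er-\mathsf E .
\]
So $Z$ is a parallel endomorphism, and $DZ$ is a Laurent polynomial. Both operators satisfy the Leibniz rule, differentiating inner products of parallel sections by $\lambda\partial_\lambda$. So $Z$ is skew.

Conjugate by $\mathrm{diag}(1,\lambda,1,\lambda,1)$. As $r(0)$ takes $\Lambda^{0,1}$ to $(\Lambda^*)^{0,1}$ and $N$ to $\pm N^*$, the matrices $r^{\pm1}$ and $\fD^*r$ stay bounded as $\lambda\to0$. By \eqref{eq:lin}, so does $\mathsf B$, while $\lambda\mathsf A$ tends to
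\[
v\mapsto\big(v_2,\,-\tfrac q2v_1,\,v_4,\,-\tfrac q2v_3,\,2k_{\bar t}v_1-2kv_3\big).
\]
This map has rank $4$. Hence $Z$ has rank $4$ for small $\lambda$. The Hodge dual of $DZ\wedge DZ$ is then a non-zero parallel Laurent polynomial section of $\underline\C^5$. This contradicts Proposition \ref{nocq}.
\end{proof}

Thus $k^*=\varepsilon h$, with $h$ real and $\varepsilon\in S^1$ constant. Then $e^*_\zb=2(h^2)_z$. So \eqref{eq:iso} and \eqref{eq:G} show that \emph{$\Omega$ is holomorphic}. The conjugates of \eqref{eq:kzb} and \eqref{eq:kzb}$^*$ give
\begin{equation}\label{eq:X}
X=A(\bar k^*-k^*)+\tfrac12\bar G\bar f,\qquad X^*=(1-\varepsilon^2)Ak-\tfrac12\varepsilon^2\bar Gf .
\end{equation}

\begin{Lemma}\label{phase}
$\varepsilon^2=1$.
\end{Lemma}

For class I we use Perron's theorem \cite[Chapter X, \S11]{H}. Let $\mathsf M$ be a constant matrix whose eigenvalues have distinct real parts. Then the system $v'=(\mathsf M+o(1))v$ on a half-line has a basis of solutions whose directions tend to the eigenlines of $\mathsf M$, and whose exponential growth rates are the corresponding real parts.

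\begin{proof}[Proof of Lemma \ref{phase}]
\emph{Class I.} Fix $x$, and let $y\to\infty$ along a ray in $\C$. For $\lambda=\alpha^{\pm1}$, we have
\[
e+\tfrac12\lambda^{-2}q=-a_\lambda^2y+O(1),\qquad \bar e+\tfrac12\lambda^2\bar q=-\lambda^2a_\lambda^2y+O(1),
\]
where $a_\lambda^2=-\frac i2(\lambda^{-2}b^2-\bar b^2)\neq0$. For $v=(\psi,\,\psi_z/\sqrt y,\,\psi_\zb/\sqrt y,\,\psi_{z\zb}/y,\,\nu)$, system \eqref{eq:lin} gives $v_y=\sqrt y\,(\mathsf M+o(1))v$. The matrix $\mathsf M$ has kernel spanned by $(0,0,0,0,1)$. Its other eigenvectors are
\[
(1,\ a,\ \varsigma\lambda a,\ \varsigma\lambda a^2,\ -2\varsigma k),\qquad a=\pm a_\lambda,\quad \varsigma=\pm1,
\]
with eigenvalues $ia(b-\varsigma\lambda\bar b)$. The five eigenvalues are distinct. So Perron's theorem applies on a generic ray, in the variable $|y|^{3/2}$.

The inner product of two solutions is constant, and is polynomially bounded in terms of $v$. So the plane of exponentially decaying solutions is orthogonal to the $3$-space of solutions of rate at most $0$. That $3$-space is not isotropic. Hence a solution whose direction tends to the kernel is not null.

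By \eqref{eq:interp}, at each zero of $D$ we therefore have, for some sign $\varsigma$,
\[
\ba^2=-\tfrac12(\lambda^{-2}q+\bar q)+o(y),\qquad \bb=\varsigma\lambda\ba+o(\sqrt y),\qquad \ff\to-2\varsigma k .
\]
The sign $\varsigma$ changes with that of $\lambda$. Choose $\lambda_1\in\{\pm\alpha\}$ and $\lambda_2\in\{\pm\alpha^{-1}\}$ with $\varsigma=1$. Put $\tau=\lambda_1+\lambda_2\neq0$ and $\eta=\lambda_1\lambda_2=\pm1$, so that $\delta=\tau^2-2\eta$. Solving for the coefficients gives, to leading order,
\begin{gather*}
B=\tau\bar A+\eta A,\qquad \bar B=\eta(\bar A+\tau A),\qquad f=-2\eta k/\tau,\qquad \bar f=-2k/\tau,\\
q=-4AB-2\delta A^2=-2\tau A(2\bar A+\tau A),\\
\bar q=-4\bar A\bar B-2\delta\bar A^2=-2\tau\bar A(2\eta A+\tau\bar A).
\end{gather*}
In particular, $A\bar A/y$ has a non-zero limit. By \eqref{eq:kstar} and its conjugate, both $Hk^*$ and $H\bar k^*$ equal $\eta kA\bar A+o(y)$. So $\varepsilon^2=k^*/\bar k^*=1$.

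\emph{Classes II and III.} Here $z^*$ is a constant multiple of $z$, so $h$ depends only on $s=|z|^2$. The leading coefficient $b/Q^2$ of the multiplier in the coordinate $z^*$ is real. So $\varepsilon^2=Q/\bar Q=\pm1$. Suppose that $\varepsilon=i$.

Solve \eqref{eq:FF} for $G$, and substitute in the definition of $\Omega$. Using $e^*=-\frac12\bar q-h_{zz}/h$, we get
\begin{equation}\label{eq:ode}
\Omega-2\Big(\frac{q\Omega}{q'}\Big)'=2(e^*-e)-8\Big(\frac{F^*-F}{q'}\Big)_z=-2\bar q_0+\frac J{z^2}.
\end{equation}
Here $J$ is a function of $s$, and it is constant because the left-hand side is holomorphic.

Suppose $q_0\neq0$. Recall that $\Omega$ is meromorphic on the $\zeta$-plane. With $\Theta=\sqrt q\,\Omega/q'$, equation \eqref{eq:ode} says
\[
2\Theta'=(2\bar q_0-Jz^{-2})/\sqrt q .
\]
At a zero $z_0$ of $q$, the function $\Theta$ is odd in $\sqrt{z-z_0}$ and has integrable derivative, so it vanishes. Integrate along a half-circle from $z_0$ to $-z_0$. The term in $J$ contributes nothing, since $z^{-2}q^{-1/2}=-(\sqrt q/(q_0z))'$. The other term contributes $\pm2\pi i\bar q_0/\sqrt b\neq0$, a contradiction.

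So $q_0=0$, and \eqref{eq:ode} gives $\Omega=\mathrm{const}+J/(2z^2)$. Set
\[
\Phi:=\bar q+\tfrac12\Omega=\mathrm{const}+(bs^2+\tfrac14J)z^{-2}.
\]
The left-hand side of \eqref{eq:K} is real, and that of \eqref{eq:K}$^*$ is purely imaginary. Use \eqref{eq:X} and $2\bar A\bar G=k\bar f-ihf-\bar q$. The imaginary part of \eqref{eq:K} and the real part of \eqref{eq:K}$^*$ become
\[
\Im(f\Phi)=2\delta Hh,\qquad \Re(\bar f\Phi)=-2\delta Hk .
\]
Hence
\[
\pm2Cf=\frac fH=4\delta\,\frac{ih\Phi-k\bar\Phi}{\Phi^2+\bar\Phi^2}.
\]
The function $Cf$ is a constant linear combination of $\nu\psi^*$ and its conjugate. After shrinking $\Delta$, it is holomorphic on $\Delta\times\C$, because $\Lambda^*$ is in class III with the same variables $x,y$. For fixed generic $x$, however, the right-hand side is a non-zero rational function of $z^2$ that vanishes at $0$ and $\infty$. So it has a pole in $\C\setminus\{0\}$, a contradiction.
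\end{proof}

\subsection{Proof of Theorem \ref{A} and Corollary \ref{B}}
Immersion is Lemma \ref{imm}. For $\Lambda$ CMC, the theorem follows from Theorem \ref{cmc}. The assertions about case (iii) follow from Proposition \ref{examples} and Theorem \ref{cmc}(1). We are left to derive (iii) in the situation of the previous subsection, where we now know that $k^*$ is real.

By \eqref{eq:X}, we have $X=\frac12\bar G\bar f$ and $X^*=-\frac12\bar Gf$. So \eqref{eq:Om} and the imaginary part of \eqref{eq:K} give
\[
A\Omega=q',\qquad \Im(f\Omega)=0 .
\]
Thus $A$ is holomorphic, and $f^2$ is real by \eqref{c}. If $f$ is imaginary, apply the spectral deformation of parameter $i$, and rotate $z$ so that $k$ is real again. So we may assume that $f$ is real. Then $\Omega$ is a non-zero real constant.

Let $\tau=\alpha+\alpha^{-1}$, so that $\tau^2=\delta+2\neq0$. Subtracting \eqref{fs} from \eqref{f} gives
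\[
(G-\tau^2A)f=-2\bar A(k+k^*).
\]
Multiply by $2A$ and use \eqref{eq:G}, to get
\[
4H(k+k^*)=f\,(q+2\tau^2A^2).
\]
So the holomorphic function $q+2\tau^2A^2$ is a real constant. As $A=q'/\Omega$, this excludes class I. Hence $A=az$ with $a\in\R\setminus\{0\}$, and
\[
q=q_0-2\kappa^2z^2,\qquad q_0\in\R,\qquad \kappa:=\tau a .
\]

Set $g=f/(2a)$, $\theta=\frac12+q_0/(4a)$ and $w=z(B-A)$. Then \eqref{eq:ex1} holds, and \eqref{a} says that $w=kg-\theta$. Equation \eqref{f} becomes $zg_z=-wg-sk$. The right-hand side is real, so $g$ depends only on $s$. Subtracting \eqref{f} from \eqref{e} gives $\zb k_\zb=wk+\kappa^2sg$. So $(k,g)$ solves \eqref{eq:P}. Finally, \eqref{eq:interp} becomes \eqref{eq:logd}, which is \eqref{eq:ex2}. This proves Theorem \ref{A}.

For the corollary, note that the parallel null lines form a complex $3$-dimensional quadric, of which (i) is a hyperplane section. In (iii), $q$ determines $\kappa$ up to sign, $\alpha$ then determines $\theta$, and $L$ is determined by one real value of $g$. So these lines lie on at most two real curves. Lastly, a non-isothermic surface has a unique multiplier \cite[\S8.1.4]{Q}, so it is not Willmore when $q\neq0$. \qed

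\section{Higher codimension}\label{s6}

In $S^n$ with $n\geq4$, the Hopf differential of an isothermic surface is a complex multiple of a real normal vector. This is a pointwise condition, and we show that a generic transform violates it. Now $k$ denotes a section of $S^\perp$.

\begin{thm}\label{codim}
Let $\Lambda$ be an isothermic constrained Willmore surface in $S^n$, $n\geq4$. Fix a multiplier, a parameter $\alpha$ and a non-umbilic point. For all $L$ outside a proper real algebraic subset of the quadric of $d^\alpha$-parallel null lines, $\Lambda^*$ immerses on a dense open subset of a neighbourhood of that point and is nowhere isothermic there.
\end{thm}

\begin{proof}
Take $\alpha^2$ real and $k$ real, and work in the fibre at the given point. Let $U=r(0)^{-1}r(\infty)$ and $\chi=r(0)^{-1}r'(0)\in S\wedge S^\perp$. We use two facts from \cite[\S\S6.5--6.6]{Q}.
\begin{itemize}
\item $(\mathcal N^*)^{1,0}=\mathrm{Ad}_{r(0)}(\mathcal N^{1,0}+[\chi,q^{1,0}])$.
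\item On $S$ and on $S^\perp$, $U$ is the product of the reflections in the corresponding components of $\bar l$ and of a vector $\tilde l\in l+\langle\bar l,\rho\bar l\rangle$.
\end{itemize}
For $p\in U\Lambda^{1,0}$, set $\Psi=(\mathcal N_{\partial_z}+[\chi,q_{\partial_z}])p\in S^\perp$. Then $r(0)\Psi$ is a multiple of $k^*$. So, if $\Lambda^*$ is isothermic, $\Psi\wedge U\bar\Psi=0$.

If $\Lambda^*$ is constant on an open set, then $(R\sigma_z,\sigma^*)=C_z$ is independent of $\lambda$ there. This forces $r(0)^{-1}\sigma^*\in\Lambda$, and so $(\sigma,p)=0$ for all such $p$.

These conditions are algebraic in $l,\bar l$, and the quadric is smooth and connected. So it is enough to find one $L$ and one $p$ with $(\sigma,p)\neq0$ and $\Psi\wedge U\bar\Psi\neq0$. Note that replacing $L$ by $uL$, for $u$ real, orthogonal and preserving $S$, conjugates $U$ and $\chi$ by $u$.

Start with a line whose normal component is real and non-zero. As in Lemma \ref{imm}, it satisfies \eqref{eq:adm}, and $U=1$ on $S^\perp$. Perturb it so that neither component of $l$ is proportional to its conjugate. Then $U$ is not scalar on $S^\perp$, and $U\neq\pm1$ on $S$. After a rotation of $S^\perp$, we have $k\wedge Uk\neq0$.

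Since $U\neq\pm1$ on $S$, it moves some isotropic $2$-plane of $S$. The real group $O(S)$ is transitive on these planes, so we may assume that $U\Lambda^{1,0}\neq\Lambda^{1,0}$. These two planes lie in the same ruling, so they meet trivially. Hence some $p\in U\Lambda^{1,0}$ has $(\sigma,p)\neq0$.

Finally, take $u=\exp\big(\sigma\wedge(t\sigma_z+\bar t\sigma_\zb)\big)$, with $t\in\C$. It preserves $\Lambda^{1,0}$, is trivial on $S^\perp$ and commutes with $q_{\partial_z}$. Replacing $(L,p)$ by $(uL,up)$ leaves $(\sigma,p)$ and $U|_{S^\perp}$ unchanged, and replaces $\Psi$ by $\Psi+t(\sigma,p)k$. For large $|t|$, the term $|t(\sigma,p)|^2\,k\wedge Uk$ dominates $\Psi\wedge U\bar\Psi$, which is therefore non-zero.
\end{proof}

\end{document}
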